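\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hK}{\hat{\mathcal{K}}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ov}{ov}

\title{Planted trees in sparse random graphs:\\ a short proof of the phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the detection and reconstruction of a tree planted in an
Erd\H{o}s--R\'enyi graph $\cG(n,\lambda/n)$ with $\lambda$ fixed, and give a
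short proof of the phase diagram found by Massouli\'e, Stephan and Towsley.

For a planted line on $K$ nodes, every impossibility statement follows from one
inequality, which bounds both the total variation distance and the overlap of
any estimator by way of a single explicit sum. For $\lambda>1$ it rules out
detection when $K=o(\sqrt n)$ and reconstruction when $K=o(n)$. For $\lambda<1$
it rules out both when $K=\ln(n)/\ln(1/\lambda)-\omega(1)$. The matching
algorithms count edges or list paths of logarithmic length, and their analysis
is elementary. For $\lambda<1$ both bounds slightly improve on the original ones.

The same inequality, with two short additional arguments, also gives the theorem
of these authors on $D$-ary trees, and locates the critical height up to an
additive constant.
\end{abstract}

\section{Introduction}

A copy of a known tree is added, at a random location, to a sparse random graph.
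An observer of the resulting graph wants to know whether the tree was added
(detection), and which nodes it occupies (reconstruction). Massouli\'e, Stephan
and Towsley \cite{MST19} introduced this problem as a model of attackers who hide
their communications among ordinary traffic.

The problem is also of theoretical interest, because the two tasks have different
thresholds. When the average degree exceeds one, a planted line on $K$ nodes with
$\sqrt n\ll K\ll n$ is easy to detect, and yet no positive fraction of it can be
located. This is the most demanding part of \cite{MST19}. In that range the
second moment of the likelihood ratio diverges, and the proof proceeds instead by
building many decoy paths in the graph and showing that they are
indistinguishable from the planted one.

Our contribution is a proof that needs no such construction. Let $L$ be the
likelihood ratio, and let $V$ be the number of nodes shared by the planted tree
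and a sample from the posterior distribution. We bound $\dE_1[Le^{sV}]$ by a
product over subtrees, and Jensen's inequality turns this into
\[
\dE_1\ln L+s\,\dE_1V\le B(s),
\]
where $B(s)$ is an explicit sum. The two terms on the left are non-negative. The
first controls detection and the second controls reconstruction. For a line and
$\lambda>1$, the sum is dominated by a geometric series and is $O(K^2/n)$ for a
fixed $s>0$. This is $o(1)$ when $K=o(\sqrt n)$ and $o(K)$ when $K=o(n)$, which
gives both thresholds at once. The same sum gives the threshold for $\lambda<1$.

We then treat $D$-ary trees. The inequality again gives impossibility below the
critical height. A two-line recursion gives detection above it, and a symmetry
between nodes of degree one forbids complete reconstruction.

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:model}
states the results. Section~\ref{sec:prelim} contains three lemmas that are not
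specific to the shape of the tree. Sections~\ref{sec:paths} and~\ref{sec:dary}
deduce the theorems for lines and for $D$-ary trees. All lemmas are proved in the
Appendix.

\section{Related work}\label{sec:related}

The closest work is \cite{MST19}, from which we take the model and the statements,
but no lemma. For lines, undetectability is proved there by comparing the
intersection of two paths with a three-state Markov chain, and then perturbing
the spectrum of its transfer matrix. A separate theorem transfers this to
reconstruction when $K=o(\sqrt n)$. For larger $K$, the decoy paths are controlled
through further Markov chain bounds and Janson's inequality.
Lemma~\ref{lem:main} below replaces all of these steps. Three ideas of
\cite{MST19} are retained: the edge-counting test, the comparison with a
Galton--Watson tree, and the observation that leaves obstruct the reconstruction
of $D$-ary trees.

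Bounding the overlap of a posterior sample by a second moment is an instance of
the planting trick of Achlioptas and Coja-Oghlan \cite{AC08}. It is used for
inference in \cite{CGHWZ22}, and for planted sets and subgraphs by Mossel,
Niles-Weed, Sohn, Sun and Zadik \cite{MNSZ22,MNSSZ23}. The first step in the proof
of Lemma~\ref{lem:main} is a version of their argument, with an exponential weight
in place of a truncation. The use of Jensen's inequality is the familiar annealed
bound; see e.g.\ \cite{BEHSWZ22}. The general results of \cite{MNSSZ23,LPRZ25} are
sharp for dense planted graphs and for some small ones, but lose at least a
constant factor in $\lambda$ for long paths.

Detection bounds for arbitrary subgraphs, based on the intersection of two random
copies, are developed in \cite{EH25}. Our product over the components of this
intersection is the elementary upper bound on a polymer partition function. Full
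cluster expansions are applied to planted matchings in \cite{WM25}.

Gaudio, Sandon, Xu and Yang \cite{GSXY25} study almost exact recovery of cycles
planted on a linear number of nodes. They search exhaustively through trails of
logarithmic length, and split trails into planted and unplanted pieces. Our
estimator for $\lambda<1$ uses the same two devices in a simpler setting. Random
relabellings that leave the posterior invariant are used for graph alignment in
\cite{GML21}, and we use one in Section~\ref{sec:dary}.

\section{Model and main results}\label{sec:model}

Fix $\lambda>0$ and put $p=\lambda/n$. Let $\Gamma$ be a tree on the node set
$[K]$, where $2\le K=K(n)\le n$. For an injection $\tau:[K]\to[n]$, write
$\Gamma_\tau$ for the image of $\Gamma$ under $\tau$. Let $G_0\sim\cG(n,p)$, and
let $\sigma:[K]\to[n]$ be an independent uniform injection. Under $\dP_0$ we
observe $G=G_0$. Under $\dP_1$ we observe $G=G_0\cup\Gamma_\sigma$, and
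$\cK=\sigma([K])$ is the planted set. The parameters $\lambda$ and $\Gamma$ are
known. Limits are taken as $n\to\infty$, and constants may depend on $\lambda$ and
$D$. We ask two questions.

\medskip\noindent{\bf Q1 (Detection).} Which of the two laws produced $G$?
Detection is \emph{easy} if some polynomial-time test has both error probabilities
tending to $0$. It is \emph{impossible} if
$|\dP_1-\dP_0|_{\rm var}:=\max_A|\dP_1(G\in A)-\dP_0(G\in A)|$ tends to $0$.

\medskip\noindent{\bf Q2 (Reconstruction).} Under $\dP_1$, how much of $\cK$ can
be found from $G$?

\begin{definition}
An estimator is a set $\hK=\hK(G)$ of $K$ nodes, and its \emph{overlap} is
$\ov(\hK)=\dE_1|\hK\cap\cK|$. Reconstruction is \emph{easy} if some
polynomial-time estimator has overlap $K-o(K)$. It is \emph{impossible} if every
estimator has overlap $o(K)$.
\end{definition}

A randomized estimator is a mixture of deterministic ones, so our upper bounds on
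the overlap apply to it as well. The main result is the following; see also
Table~\ref{tab:lines}.

\begin{theorem}[Line graphs]\label{thm:line}
Let $\Gamma$ be the path on $K$ nodes.
\begin{enumerate}
\item Let $\lambda<1$ and $K^*=\ln(n)/\ln(1/\lambda)$. If $K=K^*-\omega(1)$,
detection and reconstruction are impossible. If $K=K^*+\omega(1)$ and $K=o(n)$,
both are easy.
\item Let $\lambda>1$. Detection is impossible if $K=o(\sqrt n)$, and easy if
$K=\omega(\sqrt n)$. Reconstruction is impossible whenever $K=o(n)$; in fact every
estimator then has overlap $O(K\sqrt{K/n})$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Density & Length & Detection & Reconstruction\\ \hline
$\lambda<1$ & $K=K^*-\omega(1)$ & impossible & impossible\\
 & $K^*+\omega(1)\le K\ll n$ & easy & easy\\ \hline
$\lambda>1$ & $K\ll\sqrt n$ & impossible & impossible\\
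 & $\sqrt n\ll K\ll n$ & easy & impossible\\ \hline
\end{tabular}
\caption{Phase diagram for a planted line.}\label{tab:lines}
\end{table}

This contains the theorem on line graphs of \cite{MST19}, where the two cases of
part~1 require $K=K^*-\omega(\ln\ln n)$ and $K=o(n/\ln n)$ respectively.

Next fix $D\ge2$. The complete $D$-ary tree of height $h\ge1$ has
$K=(D^{h+1}-1)/(D-1)\le2D^h$ nodes. Put $\psi_D(\mu)=\dP(\Poi(\mu)\ge D)$, and let
$\lambda_D$ be the supremum of those $\lambda$ for which $x=\psi_D(\lambda x)$ has
no positive solution.

\begin{theorem}[$D$-ary trees]\label{thm:dary}
Let $\Gamma$ be the complete $D$-ary tree of height $h$, and let
$h_*=\ln\ln(n)/\ln(D)$. For every $\lambda>0$ there are constants $C,\delta>0$
such that the following hold.
\begin{enumerate}
\item If $h\le h_*-C$, detection and reconstruction are impossible.
\item If $\lambda<\lambda_D$ and $h\ge h_*+C$, detection is easy.
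\item If $K=\omega(\sqrt n)$, detection is easy. If $K=o(n)$, every estimator has
overlap at most $(1-\delta)K$ for large $n$.
\end{enumerate}
\end{theorem}

The corresponding theorem of \cite{MST19} asserts the existence of two cut-offs
$\underline h$ and $\overline h$, with impossibility for
$h\le\underline h-O(\ln\underline h)$ and easy detection for
$h\ge\overline h+O(1)$. It follows from Theorem~\ref{thm:dary} on taking
$\underline h=\lceil h_*\rceil$ and $\overline h=\underline h+1$. We do not
revisit the side results of \cite{MST19} on stars and on tests for unknown
$\lambda$.

\section{Preliminary results}\label{sec:prelim}

An \emph{embedding} of one graph into another is an injective map on nodes that
sends edges to edges. A \emph{match} is a pair $(T,\varphi)$, where $T$ is a
subtree of $\Gamma$ (possibly a single node) and $\varphi$ is an embedding of $T$
into $\Gamma$. Its size is the number of nodes of $T$. Let $N_j$ be the number of
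matches of size $j$. The first lemma is the inequality announced in the
introduction.

\begin{lemma}\label{lem:main}
Let $\Gamma$ be any tree on $K<n$ nodes. For $s>0$, set
\[
\rho=\frac{e^s}{\lambda(1-K/n)},\qquad B(s)=\frac\lambda n\sum_{j=1}^K N_j\rho^j .
\]
Then, for every estimator $\hK$,
\[
|\dP_1-\dP_0|_{\rm var}\le\sqrt{B(s)/2}
\qquad\text{and}\qquad
\ov(\hK)\le\sqrt{KB(s)/s}.
\]
\end{lemma}

The other two lemmas provide the algorithms.

\begin{lemma}\label{lem:edges}
If $K=\omega(\sqrt n)$, detection is easy for every tree $\Gamma$ and every
$\lambda>0$.
\end{lemma}

\begin{lemma}\label{lem:list}
Suppose that $\Gamma$ has bounded maximum degree, and let $T$ be a tree on
$O(\ln n)$ nodes. There is a polynomial-time algorithm that lists all embeddings
of $T$ into $G$, with high probability under both $\dP_0$ and $\dP_1$.
\end{lemma}

\section{Proof for planted paths}\label{sec:paths}

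We prove Theorem~\ref{thm:line}. A $k$-path is a path on $k$ nodes. The $K$-path
$\Gamma$ has $K-j+1$ subpaths on $j$ nodes, and each of them has at most
$2(K-j+1)$ embeddings into $\Gamma$. Hence
\begin{equation}\label{eq:Bpath}
B(s)\le\frac{2\lambda}{n}\sum_{j=1}^K(K-j+1)^2\rho^j .
\end{equation}

\subsection{Impossibility of detection and reconstruction, sparse case}

Let $\lambda<1$ and $K=K^*-\omega(1)$, and take $s=1/K$. Since $K=O(\ln n)$, for
large $n$ and all $j\le K$ we have
$\rho^j\le e(1-K/n)^{-K}\lambda^{-j}\le3\lambda^{-j}$. Substitute $i=K-j+1$ in
\eqref{eq:Bpath} and use $\lambda^{K^*}=1/n$ to get
\[
B(1/K)\le\frac{6}{n\lambda^K}\sum_{i\ge1}i^2\lambda^i=O(\lambda^{K^*-K})=o(1).
\]
By Lemma~\ref{lem:main}, $|\dP_1-\dP_0|_{\rm var}=o(1)$ and
$\ov(\hK)\le K\sqrt{B(1/K)}=o(K)$.

\subsection{Easiness of detection and reconstruction, sparse case}\label{sec:easy}

Let $\lambda<1$, $K=K^*+\omega(1)$ and $K=o(n)$. Set
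$k=\min(K,\lceil2K^*\rceil)$ and $m=\lfloor\sqrt k\rfloor$. By
Lemma~\ref{lem:list}, we can list the $k$-paths of $G$ in polynomial time with
high probability. Since $k-K^*\to\infty$,
\begin{equation}\label{eq:nopath}
\dP(G_0\text{ contains a $k$-path})\le n^kp^{k-1}=n\lambda^{k-1}=o(1).
\end{equation}
Under $\dP_1$ the graph $G$ always contains a $k$-path. Testing for one therefore
solves detection.

For reconstruction, delete the first $m$ and the last $m$ nodes of each $k$-path
of $G$, and let $S$ be the union of what remains of these paths.

\begin{lemma}\label{lem:middle}
Under $\dP_1$, $|S\sd\cK|/K\to0$ in probability.
\end{lemma}

Add or remove arbitrary nodes to turn $S$ into a set $\hK$ of size $K$. This
changes at most $|S\sd\cK|$ nodes, so $|\hK\sd\cK|\le2|S\sd\cK|$. By bounded
convergence, $\ov(\hK)=K-o(K)$.

\subsection{Detection and impossibility of reconstruction, dense case}

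Let $\lambda>1$. If $K=\omega(\sqrt n)$, detection is easy by
Lemma~\ref{lem:edges}. Now suppose $K=o(n)$ and take $s=\frac12\ln\lambda$. Then
$\rho\to\lambda^{-1/2}<1$, and \eqref{eq:Bpath} gives
\[
B(s)\le\frac{2\lambda K^2}{n}\sum_{j\ge1}\rho^j=O(K^2/n).
\]
By Lemma~\ref{lem:main}, $|\dP_1-\dP_0|_{\rm var}=O(K/\sqrt n)$ and
$\ov(\hK)=O(K\sqrt{K/n})$. The first bound is $o(1)$ when $K=o(\sqrt n)$, and the
second is $o(K)$. This completes the proof of Theorem~\ref{thm:line}.\qed

\section{Proof for planted $D$-ary trees}\label{sec:dary}

We prove the three parts of Theorem~\ref{thm:dary} in order. The degrees of
$\Gamma$ are at most $\Delta=D+1$.

\subsection{Impossibility for small $h$}

Every tree on $j$ nodes is covered by a closed walk of length $2(j-1)$. A match
$(T,\varphi)$ is determined by such a walk for $T$ together with its image under
$\varphi$. Both are walks in $\Gamma$, so
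\begin{equation}\label{eq:Ndary}
N_j\le K^2\Delta^{4j}.
\end{equation}
Let $a=\max(2,3\Delta^4/\lambda)$, and let $C$ be so large that
$2D^{-C}\ln a\le1/2$. If $h\le h_*-C$, then $K\le2D^{-C}\ln n$, and so
$a^K\le\sqrt n$. Take $s=1$. For large $n$ we have $\rho\le3/\lambda$, whence
$B(1)\le\lambda K^3a^K/n\le\lambda K^3/\sqrt n$. Both bounds of
Lemma~\ref{lem:main} tend to $0$, which proves part~1.

\begin{remark}
If $\lambda>(D+1)^4$, choose $s>0$ with $e^s\Delta^4<\lambda$. Then
\eqref{eq:Ndary} gives $B(s)=O(K^2/n)$ for all $K=o(n)$. So part~2 of
Theorem~\ref{thm:line} also holds for $D$-ary trees at these densities. This is
conjectured in \cite{MST19} for all $\lambda>\lambda_D$, a range that we do not
reach.
\end{remark}

\subsection{Detection for large $h$}

\begin{lemma}\label{lem:notree}
If $\lambda<\lambda_D$, there is an integer $h_1=h_*+O(1)$ such that, with high
probability, $G_0$ contains no complete $D$-ary tree of height $h_1$.
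\end{lemma}

This tree has $O(\ln n)$ nodes, so Lemma~\ref{lem:list} lets us search for it in
polynomial time. It is absent with high probability under $\dP_0$, and it is
present under $\dP_1$ whenever $h\ge h_1$. After enlarging $C$, this proves
part~2.

\subsection{Reconstruction for large $h$}

For a node $u$, let $P_u$ be the set of its neighbours that have degree one in
$G$. Call $u$ \emph{mixed} if $P_u$ meets both $\cK$ and its complement.

\begin{lemma}\label{lem:mixed}
If $Z$ is the number of mixed nodes, every estimator satisfies
$\ov(\hK)\le K-\frac14\dE_1Z$.
\end{lemma}

Let $K=o(n)$ and condition on $\sigma$. Let $u$ be one of the
$D^{h-1}\ge K/(2D)$ planted nodes at depth $h-1$, and fix a planted child $x$ of
$u$. Suppose that, in $G_0$, the node $x$ is isolated and the component of $u$ is
a single edge $uy$ with $y\notin\cK$. Then $x,y\in P_u$, so $u$ is mixed. This
event has probability at least
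\[
(n-K)\,p\,(1-p)^{3n}=\lambda e^{-3\lambda}-o(1).
\]
Lemma~\ref{lem:mixed} now gives $\ov(\hK)\le(1-\delta)K$ for large $n$, with
$\delta=\lambda e^{-3\lambda}/(9D)$. Together with Lemma~\ref{lem:edges}, this
proves part~3 and completes the proof of Theorem~\ref{thm:dary}.\qed

\appendix

\section{Proofs of the preliminary results}

\subsection{Proof of Lemma~\ref{lem:main}}

\emph{Step 1: an identity.} Let $M$ be the number of injections $[K]\to[n]$, and
put $L_\tau(g)=p^{-(K-1)}\mathbf 1\{\Gamma_\tau\subseteq g\}$. Then
\begin{equation}\label{eq:cond}
\dP_1(G=g\mid\sigma=\tau)=\dP_0(G=g)\,L_\tau(g),
\end{equation}
so the likelihood ratio is $L=M^{-1}\sum_\tau L_\tau$. Given $G$, let $\sigma'$ be
a conditionally independent copy of $\sigma$, and let
$V=|\sigma([K])\cap\sigma'([K])|$. By Bayes' rule, whenever $L(g)>0$,
\[
\dP_1(G=g,\ \sigma=\tau,\ \sigma'=\tau')
=\dP_0(G=g)\,\frac{L_\tau(g)L_{\tau'}(g)}{M^2L(g)} .
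\]
Let $F=\Gamma_\tau\cap\Gamma_{\tau'}$ be the graph of common nodes and common
edges, and write $v(F)$ and $e(F)$ for their numbers. We have
$\dE_0[L_\tau L_{\tau'}]=p^{-e(F)}$. Multiplying the last display by
$L(g)e^{sv(F)}$ and summing gives
\begin{equation}\label{eq:identity}
\dE_1\bigl[L(G)\,e^{sV}\bigr]=\frac1{M^2}\sum_{\tau,\tau'}e^{sv(F)}p^{-e(F)} .
\end{equation}

\emph{Step 2: a product bound.} By symmetry, the right-hand side of
\eqref{eq:identity} is the mean of $e^{sv(F)}p^{-e(F)}$ when $\tau'$ is the
identity and $\tau$ is uniform, so that $F=\Gamma\cap\Gamma_\tau$. Each component
of $F$ is a subtree of $\Gamma$, and $\tau^{-1}$ embeds it into $\Gamma$. The
components thus form a set $\cM(\tau)$ of matches with disjoint subtrees. Write
$|\mu|$ for the size of a match $\mu$. A tree has one edge fewer than it has
nodes, so
\[
e^{sv(F)}p^{-e(F)}=\prod_{\mu\in\cM(\tau)}p\,(e^s/p)^{|\mu|}.
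\]
Fix a set $\cM$ of matches, of total size $v$. The event $\cM(\tau)=\cM$ is either
empty or prescribes the values of $\tau$ at $v\le K$ distinct points. Its
probability is therefore at most $(n-K)^{-v}$. As $\rho=e^s/(p(n-K))$, summing
over all sets $\cM$ of matches yields
\[
\dE_1\bigl[L(G)\,e^{sV}\bigr]\le\sum_{\cM}\prod_{\mu\in\cM}p\rho^{|\mu|}
=\prod_\mu\bigl(1+p\rho^{|\mu|}\bigr)\le e^{B(s)} .
\]

\emph{Step 3: conclusion.} By Jensen's inequality,
\[
\dE_1\ln L(G)+s\,\dE_1V\le B(s).
\]
The first term is the Kullback--Leibler divergence between the two laws of $G$.
Both terms are non-negative, so each is at most $B(s)$. Pinsker's inequality,
$2|\dP_1-\dP_0|_{\rm var}^2\le\dE_1\ln L(G)$, gives the first claim. For the
second, put $\pi_u=\dP_1(u\in\cK\mid G)$, so that
$\dE_1V=\dE_1\sum_u\pi_u^2$. By the Cauchy--Schwarz inequality,
\[
\ov(\hK)=\dE_1\sum_{u\in\hK}\pi_u
\le\Bigl(K\,\dE_1\sum_u\pi_u^2\Bigr)^{1/2}\le\sqrt{KB(s)/s}.
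\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:edges}}

Let $N=\binom n2$. The number of edges of $G$ has law $\Bin(N,p)$ under $\dP_0$,
and $K-1+\Bin(N-K+1,p)$ under $\dP_1$. The means are $Np$ and $Np+(K-1)(1-p)$, and
both variances are at most $\lambda n$. By Chebyshev's inequality, comparing the
number of edges with $Np+K/2$ errs with probability $O(n/K^2)=o(1)$ under either
law.\qed

\subsection{Proof of Lemma~\ref{lem:list}}

Let $T$ have $k$ nodes, and let $\Delta$ bound the degrees of $\Gamma$. Order the
nodes of $T$ so that the first $i$ of them span a subtree $T_i$, for each $i$.
List the embeddings of $T_1,\dots,T_k$ in turn, each time trying all $n$ images
for the new node.

Given $\sigma$, the edges of $G$ are independent under either law, and the
probabilities of the edges at any one node sum to at most $\lambda+\Delta$. An
embedding uses distinct edges. Summing over the images of the nodes in reverse
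order shows that $T_i$ has at most $n(\lambda+\Delta)^{i-1}$ embeddings in
expectation. The expected total length of the lists is thus at most
$R=kn(\lambda+\Delta)^k=n^{O(1)}$. Stop the algorithm if this length exceeds $nR$.
It then runs in polynomial time, and by Markov's inequality it is stopped with
probability at most $1/n$.\qed

\section{Remaining proof for planted paths}

\subsection{Proof of Lemma~\ref{lem:middle}}

Condition on $\sigma$. For large $n$ we have $2m+1\le k\le K$, so $S$ contains all
of the planted path except possibly its first $m$ and last $m$ nodes. Hence
$|\cK\setminus S|\le2m=o(K)$.

Now let $u\in S\setminus\cK$, and take a $k$-path $P$ in $G$ with at least $m$
edges on each side of $u$. Follow $P$ from $u$ in both directions, stopping at the
first node of $\cK$ or at the end of $P$. This gives a subpath $Q$ that contains
$u$. Every edge of $Q$ has an endpoint outside $\cK$, so $Q\subseteq G_0$. There
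are three cases.
\begin{itemize}
\item Neither end of $Q$ is in $\cK$. Then $Q=P$ is a $k$-path of $G_0$. By
\eqref{eq:nopath}, with high probability there is no such path.
\item Exactly one end is in $\cK$. Then the other is an end of $P$, so $Q$ has
$j\ge m$ edges. The expected number of paths of $G_0$ with $j$ edges that start in
$\cK$ is at most $Kn^jp^j=K\lambda^j$.
\item Both ends are in $\cK$. The expected number of such paths of $G_0$ with $j$
edges is at most $K^2n^{j-1}p^j=K^2\lambda^j/n$.
\end{itemize}
In the last two cases $Q$ has at most $j$ nodes outside $\cK$. The expected number
of nodes $u$ arising in these two cases is therefore at most
\[
K\sum_{j\ge m}j\lambda^j+\frac{K^2}{n}\sum_{j\ge1}j\lambda^j=o(K),
\]
because $\lambda<1$, $m\to\infty$ and $K=o(n)$. Markov's inequality finishes the
proof.\qed

\section{Remaining proofs for planted $D$-ary trees}

\subsection{Proof of Lemma~\ref{lem:notree}}

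We use two classical facts.
\begin{itemize}
\item \emph{Local convergence} \cite[Chapter~2]{vdH24}. For fixed $t$, the ball of
radius $t$ around a given node of $\cG(n,\lambda/n)$, viewed as an unlabelled
rooted graph, converges in total variation to the corresponding ball in a
Galton--Watson tree with offspring law $\Poi(\lambda)$.
\item \emph{The BK inequality} \cite{BK85}. Given finitely many increasing events
for $\cG(n,p)$, the probability that they are witnessed by pairwise disjoint sets
of present edges is at most the product of their probabilities.
\end{itemize}

Let $q_t$ be the probability that a given node of $G_0$ is the root of a complete
$D$-ary tree of height $t$. Let $r_t$ be the same probability for the root of the
Galton--Watson tree. Then $q_t\to r_t$ for fixed $t$. By Poisson thinning,
$r_0=1$ and $r_{t+1}=\psi_D(\lambda r_t)$. So $r_t$ decreases to the largest
solution of $x=\psi_D(\lambda x)$. This solution is non-decreasing in $\lambda$,
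and hence is $0$ for $\lambda<\lambda_D$. With $b=\lambda^{D/(D-1)}$, we can
therefore fix $t_0$ such that $bq_{t_0}\le1/e$ for all large $n$.

A tree of height $t+1$ consists of $D$ edges at its root and $D$ trees of height
$t$, all edge-disjoint. A union bound over the children of the root and the BK
inequality give
\[
q_{t+1}\le n^Dp^Dq_t^D=(\lambda q_t)^D,
\qquad\text{that is,}\qquad bq_{t+1}\le(bq_t)^D .
\]
Thus $bq_{t_0+t}\le\exp(-D^t)$ for all $t\ge0$. For
$h_1=t_0+\lceil h_*\rceil+1$ this gives $bq_{h_1}\le n^{-2}$, and a union bound
over the root concludes.\qed

\subsection{Proof of Lemma~\ref{lem:mixed}}

The sets $P_u$ are disjoint. Given $G$, permute each of them uniformly,
independently of the others and of $\sigma$, and fix all remaining nodes. The
resulting permutation $\alpha$ is an automorphism of $G$. By \eqref{eq:cond},
given $G$, the map $\sigma$ is uniform among the embeddings of $\Gamma$ into $G$.
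The same is then true of $\alpha\circ\sigma$, so $(G,\alpha(\cK))$ has the same
law as $(G,\cK)$. By the triangle inequality,
\[
\dE_1|\cK\sd\alpha(\cK)|\le2\,\dE_1|\hK\sd\cK|=4\bigl(K-\ov(\hK)\bigr).
\]
Now condition on $G$ and $\sigma$, and let $u$ be mixed. Then
$\alpha(\cK)\cap P_u$ is uniform among the subsets of $P_u$ of size
$|\cK\cap P_u|$, and there are at least two such subsets. With probability at
least $1/2$ it differs from $\cK\cap P_u$, and it then differs in at least two
nodes. Hence $\dE_1|\cK\sd\alpha(\cK)|\ge\dE_1Z$, and the lemma follows.\qed

\end{document}
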